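# Nonlinear transverse instability of generalized solitary waves of the fifth-order KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus and Wahlén proved that small generalized solitary waves of the fifth-order KP equation are transversely spectrally unstable, and left nonlinear instability open. We prove nonlinear instability on the plane and on cylinders. The perturbations are arbitrarily small in the Schwartz topology, and they reach a fixed pointwise size in logarithmic time. We also determine, to leading order, the maximal growth rate of the periodic tails and their band of unstable transverse wavenumbers. The nonlinear criterion needs no smallness, and we verify it for periodic waves of arbitrarily large amplitude.

## 1. Introduction

### 1.1 Setting and known results

In a moving frame the equation is
$$\partial_t\partial_xu=\partial_x^2\big(\partial_x^4u+\partial_x^2u-cu+\tfrac12u^2\big)+\partial_y^2u. \tag{1}$$
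A *line wave* is a real function $Q(x)$, bounded with all its derivatives, such that $Q''''+Q''-cQ+\frac12Q^2$ is constant. We use two existence results from [HLS, Lo], as recalled in [HW, Propositions 2.1 and 2.2].

**(E1)** For small $(a,c)$ there is a line wave $\varphi_{a,c}(x)=\Phi_{a,c}(k_{a,c}x)$ with $\Phi_{a,c}$ of period $2\pi$. We have $k_{a,c}\to1$ as $(a,c)\to0$, and $\|\Phi_{a,c}-ac\cos\|_{H^6}\le C|c|a^2$.

**(E2)** For $0<l<\pi$ there are $a_1,a_2,c_2>0$ with the following property. If $0<c\le c_2$ and $a_2ce^{-l/\sqrt c}\le|a|\le a_1$, there is an even line wave $u_{a,c}$, the *generalized solitary wave*, such that $u_{a,c}(x)-\varphi_{a,c}(x\pm\tau_{a,c})\to0$ exponentially as $x\to\pm\infty$, for some shift $\tau_{a,c}$.

Haragus and Wahlén [HW] proved that small nonconstant $\varphi_{a,c}$ have unstable co-periodic modes $e^{\lambda t+i\eta y}v(x)$. They deduced their main theorem, that $u_{a,c}$ has unstable essential spectrum. Their modes have $\eta=O(|ac|)$, and the growth rate is not quantified. They state nonlinear instability as an open problem, even for $y$-periodic perturbations.

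The closest other results I know are the following.

* Transverse *spectral or linear* instability of small periodic waves is known for KP-I [Ha], for generalized KP models [BKP], and for gravity–capillary water waves [HTW].
* Rousset and Tzvetkov [RT1, RT2] proved nonlinear transverse instability of *decaying* solitary waves, where the instability at fixed $\eta$ comes from an eigenvalue.
* Jin, Liao and Lin [JLL] proved nonlinear instability, measured in $L^2$, of modulationally unstable periodic waves of *one-dimensional* dispersive models.

I know of no solution of the problem posed in [HW]. This survey is from memory, without a literature search.

### 1.2 New results

We work on one of two domains:

* $G=\mathbb R^2$, with $\Lambda=\mathbb R$, $d=2$ and $z=(x,y)$;
* $G=\mathbb R\times(\mathbb R/\ell\mathbb Z)$, with $\Lambda=\frac{2\pi}{\ell}\mathbb Z$, $d=1$ and $z=x$.

We write $\|\cdot\|_s$ for $H^s$ norms, with $s$ an integer, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

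**Definition.** A line wave $Q$ is *strongly unstable on $G$ at rate $\mu_0>0$* if there are $\vartheta_0,h>0$ with the following property. For every $s_0\ge0$ and every sufficiently small $\delta>0$ there is a real $v_0\in\partial_xC_c^\infty(G)$ such that:

1. $\|\langle z\rangle^{s_0}v_0\|_{s_0}\le\delta$;
2. the solution of (1) with $u(0)=Q+v_0$ exists in $Q+C([0,T];H^\infty(G))$, where $T=\mu_0^{-1}\log(1/\delta)$;
3. $|u(T,x,y+h)-u(T,x,y)|\ge\vartheta_0$ on a set of area at least $T$.

Property 3 puts $u(T)$ at distance at least $\vartheta_0/2$ in $L^\infty$, and at least $\vartheta_0\sqrt T/2$ in $L^2$, from *every* function independent of $y$. In particular it implies orbital instability.

**Theorem 1 (main result).** Fix $0<\varkappa<\frac14$ and $\ell_1>16\pi/\sqrt3$. For all sufficiently small $(a,c)$ as in (E2), the generalized solitary wave $u_{a,c}$ is strongly unstable

* on $\mathbb R^2$, at rate $\varkappa|ac|$;
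* on every cylinder with $\ell\ge\ell_1$, at rate $|ac|/8$.

The same holds for $\varphi_{a,c}$, for all small $(a,c)$ with $ac\neq0$.

To state the general criterion, let $\varphi=\sum_j\varphi_je^{ijkx}$ be a periodic line wave. Put
$$\Omega(\xi,\eta)=\xi^5-\xi^3-c\xi+\eta^2/\xi,\qquad \xi_n=\gamma+nk\quad(\gamma\in\mathbb R).$$
Call $\lambda$ an *unstable eigenvalue at $(\gamma,\eta)$* if $\operatorname{Re}\lambda>0$ and some Bloch function $v=\sum v_ne^{i\xi_nx}$, with $0\ne(v_n)\in\ell^2(\mathbb Z)$, satisfies
$$(\lambda-i\Omega(\xi_n,\eta))v_n=i\xi_n(\varphi v)_n\quad(\xi_n\ne0),\qquad v_n=0\quad(\xi_n=0). \tag{2}$$
Then $v$ is smooth, and $e^{\lambda t+i\eta y}v$ solves the linearization of (1) at $\varphi$.

Let $\sigma(\eta)$ be the supremum of $\operatorname{Re}\lambda$ over all such $\lambda$ and all $\gamma$, with $\sigma(\eta)=0$ if there are none. It is unchanged when $\varphi$ is translated. Put $\sigma_G=\sup_{\eta\in\Lambda\setminus\{0\}}\sigma(\eta)$.

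**Theorem 2 (unstable tails imply nonlinear instability).** Let $Q,\varphi$ be line waves of (1), of any size, with $\varphi$ periodic. Suppose that $Q(x)-\varphi(x)=O(x^{-m})$ as $x\to+\infty$, for every $m$. If $2\sigma_G>\sigma(0)$, then $Q$ is strongly unstable on $G$ at every rate $\mu_0\in(0,\sigma_G)$. On $\mathbb R^2$ the condition $2\sigma_G>\sigma(0)$ is equivalent to $\sigma_G>0$.

The function $p^2(2-5p)$ increases from $0$ to $3/64$ on $[0,\frac14]$. Put $\eta_*=\sqrt3/8$. For $0<\eta<\eta_*$, define $p(\eta)\in(0,\frac14)$ by $p^2(2-5p)=\eta^2$.

**Theorem 3 (sharp rate and band).** For $\varphi=\varphi_{a,c}$, as $(a,c)\to0$ with $ac\ne0$:

1. $\sigma(\eta)\ge\big(\frac12\sqrt{p(\eta)}-o(1)\big)|ac|$, uniformly on compact subsets of $(0,\eta_*)$;
2. $\sup_\eta\sigma(\eta)=\sigma_{\mathbb R^2}=\big(\frac14+o(1)\big)|ac|$;
3. for each $\eta_1>\eta_*$, eventually $\sigma(\eta)=0$ for all $|\eta|\ge\eta_1$.

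Thus the period $2\pi/\eta_*=16\pi/\sqrt3$ in Theorem 1 is the exact limiting threshold for transverse spectral instability of the tails. The modes of [HW] need periods of order at least $1/|ac|$, which is exponentially large for the smallest tails.

**Theorem 4 (large amplitude).** Let $\varphi$ be a nonconstant $2\pi/k$-periodic line wave. Let $L=\partial_x^4+\partial_x^2-c+\varphi$, and let $\mathcal K=-\partial_xL\partial_x$ act on $2\pi/k$-periodic functions of mean zero.

1. $\mathcal K$ has a negative eigenvalue. If some negative eigenvalue has odd multiplicity, then $\sigma_{\mathbb R^2}>0$, so Theorem 2 applies.
2. For every $k>0$ and $c<c_k:=\min_{n\ge1}(n^4k^4-n^2k^2)$, there is a mean-zero wave satisfying this multiplicity condition, with $\|\varphi\|_{L^\infty}\ge2(c_k-c)$.

**Methods and credit.** I use Grenier's high-order approximation scheme [Gr], with Laplace-transform estimates in the style of [RT1]. Applied directly to a spreading wave packet, this scheme gives only an $L^2$ conclusion. To reach a fixed pointwise size, I run it on a two-scale "singular system", a device from nonlinear geometric optics [JMR]. A one-sided estimate of Kato type [Ka] then separates the packet from the core of $Q$, so no spectral information about the core is needed. The mechanism in Theorem 3 is three-wave resonance, as in [Ha, BKP]. The bifurcation argument in Theorem 4 is that of [RT3, HW].

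## 2. The Bloch spectrum

For Bloch functions, $\langle\cdot,\cdot\rangle$ is the $\ell^2$ product of the coefficients, which equals the mean of $v\bar w$ over a period. We put $\|v\|_s^2=\sum(1+\xi_n^2)^s|v_n|^2$.

For $\xi,\xi'>0$, $q=\xi+\xi'$ and $p=\xi\xi'$, direct expansion gives
$$\Omega(\xi,\eta)-\Omega(-\xi',\eta)=\frac qp\big(\eta^2-F_c(q,p)\big), \tag{3}$$
where
$$F_c(q,p)=p\,\big[c+q^2-q^4+(5q^2-3)p-5p^2\big].$$
Define
$$S(k,c)=\sup\{F_c(jk,p):\ j\ge1,\ 0\le p\le j^2k^2/4\}.$$

For $q\ge\frac32$ the bracket increases in $p\in[0,q^2/4]$, so it is at most $c+q^2/4-q^4/16$. Hence only $j=1,2$ matter for $(k,c)$ near $(1,0)$, and
$$F_0(1,p)=p^2(2-5p),\qquad F_0(j,p)\le0\ \ (j\ge2),\qquad \lim_{(k,c)\to(1,0)}S(k,c)=\eta_*^2. \tag{4}$$

For $\operatorname{Re}\lambda>0$ set
$$b(\lambda,\xi,\eta)=\frac{i\xi}{\lambda-i\Omega(\xi,\eta)},\qquad b(\lambda,0,\eta)=0.$$
This function is continuous, because $|b|\le|\xi|/\operatorname{Re}\lambda$. It is $O(\xi^{-4})$ at infinity, locally uniformly in $(\lambda,\eta)$.

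Equation (2) reads $v=Bv$, where $(Bv)_n=b(\lambda,\xi_n,\eta)(\varphi v)_n$. The operator $B$ on $\ell^2$ is trace class, continuous in $(\lambda,\gamma,\eta)$ in trace norm, and holomorphic in $\lambda$. The unstable eigenvalues are therefore the zeros of $\Delta(\lambda,\gamma,\eta)=\det(I-B)$.

**Lemma 1.** For every periodic line wave:

(a) $\sigma(\eta)\le\frac k2\sum_{j\ge1}j|\varphi_j|$.

(b) $\sigma(\eta)=0$ if $\eta^2>S(k,c-\min\varphi)$.

(c) If $\lambda$ is an unstable eigenvalue at $(\gamma,\eta)$, there are unstable eigenvalues at $(\gamma',\eta')$ tending to $\lambda$ as $(\gamma',\eta')\to(\gamma,\eta)$. In particular $\sigma(0)\le\sigma_{\mathbb R^2}$.

*Proof.* Let $v$ solve (2). All sums omit any index with $\xi_n=0$.

(a) Let $v_\pm$ be the parts of $v$ with $\pm\xi_n>0$. Multiply (2) by $\bar v_n/|\xi_n|$, sum, and take real parts. Since $\langle\varphi v_\pm,v_\pm\rangle$ is real,
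$$\operatorname{Re}\lambda\sum\frac{|v_n|^2}{|\xi_n|}\le2|\langle\varphi v_-,v_+\rangle|\le\sum_{j\ge1}|\varphi_j|\sum_{\xi_n>0>\xi_{n-j}}2|v_n||v_{n-j}|.$$
In the inner sum $|\xi_n|+|\xi_{n-j}|=jk$, so
$$2|v_n||v_{n-j}|\le\frac{jk}2\Big(\frac{|v_n|^2}{|\xi_n|}+\frac{|v_{n-j}|^2}{|\xi_{n-j}|}\Big).$$
For fixed $j$ each index occurs at most once. This proves (a).

(b) Multiplying (2) by $\bar v_n/(i\xi_n)$ and summing gives
$$-i\lambda\sum\frac{|v_n|^2}{\xi_n}=\sum\frac{\Omega(\xi_n,\eta)}{\xi_n}|v_n|^2+\langle\varphi v,v\rangle .$$
The right side is real and $\operatorname{Re}\lambda>0$. Hence $\sum|v_n|^2/\xi_n=0$, and the right side vanishes.

Let $\widetilde\Omega$ be $\Omega$ with $c$ replaced by $c-\min\varphi$. For every real $\tau$ we obtain
$$\sum\frac{\widetilde\Omega(\xi_n,\eta)-\tau}{\xi_n}|v_n|^2\le0.$$
By (3) and the hypothesis, $\min_{\xi_n>0}\widetilde\Omega(\xi_n,\eta)>\max_{\xi_n<0}\widetilde\Omega(\xi_n,\eta)$. Taking $\tau$ strictly between these numbers forces $v=0$.

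(c) By (a), $\Delta(\cdot,\gamma,\eta)\not\equiv0$. Apply Hurwitz's theorem. ∎

### Proof of Theorem 3

Part 3 follows from Lemma 1(b) and (4).

For part 1, it suffices to consider a sequence along which $(a,c)\to0$, $\eta\to\eta_\infty\in(0,\eta_*)$, and $\alpha=ac$ has a fixed sign. Since $F_0(1,\cdot)$ is strictly increasing on $[0,\frac14]$, the intermediate value theorem gives $p\to p(\eta_\infty)$ with $F_c(k,p)=\eta^2$. Choose $\gamma\in(0,k/2)$ with $\gamma(k-\gamma)=p$. By (3),
$$\Omega(\xi_0,\eta)=\Omega(\xi_{-1},\eta)=:\omega .$$

At the limiting parameters, (3) and (4) give $\Omega(\xi_n)>\Omega(\xi_{-1})$ for $n\ge1$, and $\Omega(\xi_n)<\Omega(\xi_0)$ for $n\le-2$. So, far along the sequence,
$$|\Omega(\xi_n,\eta)-\omega|\ge |n|^5/C\qquad(n\ne0,-1).$$

Put $\lambda=i\omega+|\alpha|\nu$, with $\nu$ in a compact subset of $\{\operatorname{Re}\nu>0\}$. Then $|\alpha|\,b(\lambda,\xi_n,\eta)$ equals $i\xi_n/\nu$ for $n=0,-1$, and is $O(|\alpha|n^{-4})$ otherwise. By (E1), $\Phi_{a,c}/|\alpha|\to\pm\cos$ uniformly. Thus $B$ converges in trace norm to an operator whose range lies in the modes $0,-1$. Computing the resulting $2\times2$ determinant gives
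$$\Delta(i\omega+|\alpha|\nu,\gamma,\eta)\longrightarrow1-\frac{p(\eta_\infty)}{4\nu^2},$$
locally uniformly in $\nu$. Hurwitz's theorem gives zeros $\nu\to\frac12\sqrt{p(\eta_\infty)}$, which proves part 1.

In part 2, the first equality is Lemma 1(c). The lower bound follows from part 1 with $\eta\uparrow\eta_*$. The upper bound follows from Lemma 1(a), since (E1) gives $\sum_{j\ge1} j|\varphi_j|=(\frac12+O(a))|ac|$. ∎

### Proof of Theorem 4

*Part 1.* Differentiating the profile equation twice gives $L\varphi''=-(\varphi')^2$. Hence
$$\langle\mathcal K\varphi',\varphi'\rangle=-\langle(\varphi')^2,\varphi''\rangle=0.$$
If $\mathcal K\ge0$, then $0=\mathcal K\varphi'=((\varphi')^2)'$, so $\varphi$ is constant. Thus $\mathcal K$, which is self-adjoint with compact resolvent, has a negative eigenvalue.

Suppose a negative eigenvalue has odd multiplicity. For small real $\lambda>0$, the nearby eigenvalues of the real operator $\mathcal K+\lambda\partial_x$ have odd total multiplicity and are symmetric under conjugation. One of them is therefore a negative number $-\eta^2$. If $w$ is its eigenfunction, then $v=w'$ solves (2) with $\gamma=0$.

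*Part 2.* The form of $M=\partial_x^4+\partial_x^2-c$ is coercive on real periodic $H^2$ functions of mean zero. By compactness and homogeneity, $-\langle\psi^2,\psi\rangle$ attains a maximum $J>0$ on $\{\langle M\psi,\psi\rangle=1\}$. The Euler–Lagrange equation says that $JM\psi+\psi^2$ is constant. So $\varphi=2\psi/J$ is a line wave.

For mean-zero $w$ with $\langle M\psi,w\rangle=0$, the second-order condition is
$$-3\langle\psi w,w\rangle\le\tfrac32J\langle Mw,w\rangle,$$
that is, $\langle Lw,w\rangle\ge0$. Hence $\mathcal K$ has at most one negative eigenvalue, counted with multiplicity. By part 1 it has exactly one. Finally,
$$(c_k-c)\|\varphi\|_0^2\le\langle M\varphi,\varphi\rangle=-\tfrac12\langle\varphi^2,\varphi\rangle\le\tfrac12\|\varphi\|_{L^\infty}\|\varphi\|_0^2.\qquad∎$$

## 3. Two evolution estimates

Let $\mathcal S$ be the Fourier multiplier $i\Omega$ on $G$. For $u=Q+v$ with $v\in C([0,T];H^\infty)$, equation (1) is equivalent to
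$$v_t=\mathcal Sv+\partial_x\big(Qv+\tfrac12v^2\big). \tag{5}$$
This and similar equations are understood in Duhamel form with respect to the unitary group generated by the multiplier.

**Lemma 2 (classical energy method).** Let $\mathcal M$ be a product of lines and circles, of dimension at most 4. Let $\mathsf D$ be a constant real vector field. Let $\mathsf S$ be a Fourier multiplier whose symbol is purely imaginary, odd, and finite almost everywhere. Given real $V\in C([0,T];C_b^\infty)$, $F\in C([0,T];H^\infty)$ and $w(0)\in H^\infty$, the equation
$$w_t=\mathsf Sw+\mathsf D\big(Vw+\tfrac12w^2\big)+F$$
has a unique maximal $H^\infty$ solution. It exists on $[0,T]$ unless $\|w\|_4$ becomes unbounded. For $s\ge4$,
$$\frac d{dt}\|w\|_s\le K_s\big(\|V\|_{C^{s+1}}+\|w\|_4\big)\|w\|_s+\|F\|_s. \tag{6}$$
The constant $K_s$ depends only on $s$, $\mathcal M$ and a bound for the coefficients of $\mathsf D$.

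*Proof.* The group $e^{t\mathsf S}$ is real and unitary on every $H^s$, so $\mathsf S$ drops out when we differentiate $\|e^{-t\mathsf S}w\|_s^2$. Integration by parts, the Moser estimate
$$\|[\partial^\alpha,w]\mathsf Dw\|_0\le C\|\nabla w\|_{L^\infty}\|w\|_s\qquad(|\alpha|\le s),$$
and the embedding $H^4\subset W^{1,\infty}$ give (6).

For existence, project the equation onto frequencies of size at most $n$. The projected solutions satisfy (6) uniformly in $n$. On a common time interval they are bounded in every $H^s$ and Cauchy in $L^2$, so they converge to a solution. The $L^2$ estimate for differences gives uniqueness, and (6) gives the continuation criterion. ∎

For $\gamma\notin k\mathbb Z$, the operator $\partial=\partial_x$ is invertible on Bloch functions. The linearization at $\varphi$ is
$$A=A_{\gamma,\eta}=\partial L_\eta,\qquad L_\eta=\partial^4+\partial^2-c+\varphi-\eta^2\partial^{-2}.$$
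With domain $H^5$, it is a skew-adjoint operator plus the bounded operator $\varphi'/2$. It has compact resolvent and generates a group preserving smoothness. The next estimate is uniform as $\gamma$ approaches the singular set $k\mathbb Z$.

**Lemma 3.** Let $I\subset\mathbb R$ be compact, $\beta>\sup_I\sigma$, and $s\ge3$. There is $C$ such that
$$\|e^{tA_{\gamma,\eta}}\partial f\|_s\le Ce^{\beta t}\|f\|_{s+1}\qquad(t\ge0,\ \eta\in I,\ \gamma\notin k\mathbb Z).$$

*Proof.* We may assume that $|\gamma|\le k/2$ and that $f$ is smooth. Note that $\beta>0$.

*Resolvent bound.* The half-plane $\operatorname{Re}\lambda\ge\beta$ lies in the resolvent set of $A$. We claim that on it, uniformly in $\gamma$ and $\eta$,
$$\|(\lambda-A)^{-1}\partial f\|_0\le C\|f\|_3. \tag{7}$$
Let $(\lambda-A)v=\partial f$, and put $\mathcal N^2=\|v\|_2^2+\eta^2\|\partial^{-1}v\|_0^2$. Since $\operatorname{Re}\langle Av,L_\eta v\rangle=0$,
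$$\operatorname{Re}\lambda\,\langle L_\eta v,v\rangle=\operatorname{Re}\langle\partial f,L_\eta v\rangle\le C\|f\|_3\,\mathcal N.$$
Also $\langle L_\eta v,v\rangle\ge\frac12\mathcal N^2-C\|v\|_0^2$. Therefore
$$\|v\|_2\le C(\|v\|_0+\|f\|_3).$$

If (7) fails, there is a sequence of such solutions with $\|v^j\|_0=1$ and $\|f^j\|_3\to0$. Pass to a subsequence with $\gamma_j\to\gamma$ and $\eta_j\to\eta\in I$. By the $H^2$ bound, we may assume that the coefficients of $v^j$ converge in $\ell^2$ to some $v\ne0$. We have
$$v^j_n=b(\lambda_j,\gamma_j+nk,\eta_j)\,(\varphi v^j+f^j)_n .$$

If $|\lambda_j|\to\infty$, the factor $b$ tends to zero for every $n$. (When $\gamma+nk=0$, use $|b|\le|\xi|/\beta$.) This gives $v=0$, a contradiction. Otherwise a subsequence of $\lambda_j$ converges, and $v=Bv$ in the limit. This contradicts $\beta>\sigma(\eta)$ and proves (7).

*Integrated bound.* Let $v(t)=e^{tA}\partial f$. Then $g=\partial^{-1}v$ solves $g_t=i\Omega g+\varphi\partial g$. The usual energy estimate gives $\|g(t)\|_3\le C\|f\|_3$ for $0\le t\le1$.

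Let $\rho(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. Then
$$(\rho v)_t=A(\rho v)+\partial(\rho'g).$$
For large $\operatorname{Re}\lambda$, the Laplace transform of $\rho v$ is thus $(\lambda-A)^{-1}\partial\,\widetilde{\rho'g}(\lambda)$. By (7) and Plancherel's theorem, this function lies in the Hardy space of the half-plane $\operatorname{Re}\lambda>\beta$, with norm at most $C\|f\|_3$. The Paley–Wiener theorem and the bound on $[0,1]$ give
$$\int_0^\infty e^{-2\beta t}\|v(t)\|_0^2\,dt\le C\|f\|_3^2. \tag{8}$$

*Higher derivatives.* Let $w=\partial^{s-2}v$. Integration by parts gives
$$\frac d{dt}\|\partial^sv\|_0^2=(2s+1)\langle\varphi'\partial^sv,\partial^sv\rangle+O(\|v\|_s\|v\|_{s-1}),$$
$$\frac d{dt}\langle\varphi w,w\rangle=-5\langle\varphi'\partial^sv,\partial^sv\rangle+O(\|v\|_s\|v\|_{s-1}).$$
In the second line the main term comes from $2\operatorname{Re}\langle\partial^5w,\varphi w\rangle$. The nonlocal term in $w_t$ is $-\eta^2\partial^{s-3}v$, which is harmless because $s\ge3$.

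For a large constant $C_1$, the quantity
$$\mathcal E=\|\partial^sv\|_0^2+\tfrac{2s+1}5\langle\varphi w,w\rangle+C_1\|v\|_0^2$$
is equivalent to $\|v\|_s^2$. The main terms cancel in its derivative, and interpolation gives
$$\mathcal E'\le C\|v\|_s\|v\|_{s-1}\le2\beta\mathcal E+C\|v\|_0^2.$$
Multiply by $e^{-2\beta t}$, integrate, and use (8). ∎

## 4. Proof of Theorem 2

The last assertion of the theorem follows from Lemma 1(c).

By Lemma 1(a) and the hypothesis, $\sup_\Lambda\sigma<2\sigma_G<\infty$. We can therefore choose an unstable eigenvalue $\lambda_0$ at some $(\gamma_0,\eta_0)$ with $\eta_0\in\Lambda\setminus\{0\}$, and a number $\beta$, such that
$$\mu:=\operatorname{Re}\lambda_0>\mu_0,\qquad \sup_\Lambda\sigma<\beta<2\mu .$$
By Lemma 1(c) we may assume $\gamma_0\notin k\mathbb Z$. Let $r\ge1$ be the algebraic multiplicity of $\lambda_0$ for $A_{\gamma_0,\eta_0}$. Put
$$T=\mu_0^{-1}\log(1/\delta),\qquad\epsilon=T^{-r-1},\qquad h=\pi/|\eta_0|.$$
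Throughout, $T$ is large and **all constants are independent of $T$**. Steps 1–4 construct a growing perturbation of $\varphi$. Steps 5 and 6 transfer it to $Q$.

### Step 1. The two-scale equation

Let $\mathcal M=\mathbb R^d_Z\times(\mathbb R/2\pi\mathbb Z)^2_{\theta_1,\theta_2}$, and define
$$(\mathcal RU)(x,y)=U(\epsilon z,\ kx,\ \gamma_0x+\eta_0y).$$
The mode $e^{i(\zeta\cdot Z+n\theta_1+m\theta_2)}$ is sent to the frequency
$$(\xi,\eta)=(nk+m\gamma_0,\ m\eta_0)+\epsilon\zeta,$$
where $\zeta$ means $(\zeta,0)$ if $d=1$. Let $\mathsf S$ be the multiplier $i\Omega(\xi,\eta)$ on $\mathcal M$, and put
$$\mathsf D=\epsilon\partial_{Z_1}+k\partial_{\theta_1}+\gamma_0\partial_{\theta_2},\qquad\Phi(\theta_1)=\varphi(\theta_1/k).$$

Fourier expansion in $\theta$ with Cauchy–Schwarz, and the Sobolev embedding, give respectively
$$\|\mathcal RU\|_{H^s(G)}\le C_s\epsilon^{-1}\|U\|_{s+2},\qquad\|\mathcal RU\|_{C^s(G)}\le C_s\|U\|_{s+3}. \tag{9}$$
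The map $\mathcal R$ preserves products. It intertwines $\mathsf D$ with $\partial_x$, and $e^{t\mathsf S}$ with $e^{t\mathcal S}$. It therefore maps solutions of
$$U_t=\mathsf AU+\tfrac12\mathsf D(U^2),\qquad\mathsf AU:=\mathsf SU+\mathsf D(\Phi U), \tag{10}$$
to solutions of (5) with $Q=\varphi$.

After Fourier transformation in $(Z,\theta_2)$, the operator $\mathsf A$ acts on the coefficients indexed by $n$ as $A_{\gamma,\eta}$, with $(\gamma,\eta)=m(\gamma_0,\eta_0)+\epsilon\zeta$. Here $\eta\in\Lambda$, and $\gamma\notin k\mathbb Z$ for almost every $\zeta$. We define $e^{t\mathsf A}$ fibre by fibre.

Say that $F$ has *band $j$* if its Fourier transform is supported in $\{|\zeta|\le j,\ |m|\le j\}$. For such $F$, the parameters $(\gamma,\eta)$ stay bounded, and derivatives in $Z$ and $\theta_2$ are bounded operators. Lemma 3 and Plancherel's theorem give
$$\|e^{t\mathsf A}\mathsf DF\|_s\le C_{s,j}\,e^{\beta t}\|F\|_{s+1}\qquad(s\ge3). \tag{11}$$

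### Step 2. A growing wave packet

For small $\mathbf q\in\mathbb R^d$, regard $A(\mathbf q)=A_{(\gamma_0,\eta_0)+\mathbf q}$ as an operator on periodic functions of $\theta_1$. Since $\gamma_0\notin k\mathbb Z$, this is an analytic family of elliptic operators $H^{s+5}\to H^s$. Let $P(\mathbf q)$ be the Riesz projection for its eigenvalues near $\lambda_0$.

Choose a basis $e_1,\dots,e_r$ of the range of $P(0)$, with $e_1$ an eigenfunction and $\max|e_1|=1$. The functions $e_j(\mathbf q)=P(\mathbf q)e_j$ are smooth in $\mathbf q$ with values in every $H^s$. In this basis, the restriction of $A(\mathbf q)-\lambda_0$ has matrix $N_0+O(|\mathbf q|)$, where $N_0$ is nilpotent and annihilates the first basis vector.

Put
$$E(t,\mathbf q)=e^{t(A(\mathbf q)-\lambda_0)}e_1(\mathbf q).$$
On $[0,T]$ we have $\|e^{tN_0}\|\le CT^{r-1}$. By Duhamel's formula, the coordinate vector $Y(t)$ of $E$ satisfies
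$$|Y(t)-Y(0)|\le C|\mathbf q|T^{r-1}\int_0^t|Y(\tau)|\,d\tau.$$
Since $\epsilon T^r=1/T$, Gronwall's lemma gives
$$\|E(t,\mathbf q)-e_1\|_s\le C_s/T\qquad(0\le t\le T,\ |\mathbf q|\le\epsilon).$$

Fix a real function $\chi(Z)=\int\hat\chi(\zeta)e^{i\zeta\cdot Z}d\zeta$, with $\hat\chi\in C_c^\infty(\{|\zeta|<1\})$ and $\chi(0)=1$. Define
$$U_1(t)=\operatorname{Re}\Big[e^{\lambda_0(t-T)}e^{i\theta_2}\int\hat\chi(\zeta)e^{i\zeta\cdot Z}E(t,\epsilon\zeta)\,d\zeta\Big].$$
This function has band 1 and solves $\partial_tU_1=\mathsf AU_1$. For $0\le t\le T$,
$$\|U_1(t)\|_s\le C_se^{\mu(t-T)},\qquad\big\|U_1(T)-\chi\operatorname{Re}(e^{i\theta_2}e_1)\big\|_s\le C_s/T. \tag{12}$$

The function $(k\partial_{\theta_1}+i\gamma_0+i\mathbf q_1)^{-1}e_1(\mathbf q)$ is also smooth in $\mathbf q$. Use it in place of $e_1(\mathbf q)$ in the formula for $U_1(0)$, and integrate by parts in $\zeta$. We find a real function $f$ with
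$$\mathcal RU_1(0)=\partial_xf,\qquad|\partial^\alpha f|\le C_{\alpha,m}\,e^{-\mu T}\langle\epsilon z\rangle^{-m}\quad\text{for all }\alpha,m. \tag{13}$$

### Step 3. The nonlinear solution

For $j\ge2$ define
$$U_j(t)=\frac12\sum_{i=1}^{j-1}\int_0^te^{(t-\tau)\mathsf A}\,\mathsf D(U_iU_{j-i})(\tau)\,d\tau .$$
By induction, $U_j$ has band $j$. Since $j\mu>\beta$, estimates (11) and (12) give
$$\|U_j(t)\|_s\le C_{s,j}\,e^{j\mu(t-T)}\qquad(0\le t\le T).$$

Let $0<\vartheta\le1$ and $g(t)=\vartheta e^{\mu(t-T)}$, so that $\int_0^Tg\le1/\mu$. The constants below do not depend on $\vartheta$. Let $U$ solve (10) with $U(0)=\vartheta U_1(0)$. For $N\ge1$ put
$$U^N=\sum_{j\le N}\vartheta^jU_j,\qquad W=U-U^N.$$
Then $W(0)=0$, and $W$ solves the equation of Lemma 2 with
$$V=\Phi+U^N,\qquad F=\frac12\sum_{\substack{i,j\le N\\ i+j>N}}\vartheta^{i+j}\,\mathsf D(U_iU_j).$$
Hence
$$\frac d{dt}\|W\|_s\le K_s\big(\|\Phi\|_{C^{s+1}}+C_{N,s}\,g+\|W\|_4\big)\|W\|_s+C_{N,s}\,g^{N+1}. \tag{14}$$

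First take $s=4$, and fix $N$ with $(N+1)\mu>K_4(\|\Phi\|_{C^5}+1)$. As long as $\|W\|_4\le1$, Gronwall's lemma gives $\|W\|_4\le Cg^{N+1}$. For small $\vartheta$ this is at most $\frac12$. So $U$ exists on $[0,T]$, and
$$\|U-\vartheta U_1\|_4\le Cg^2. \tag{15}$$

For any $s>4$, use (14) again with a new $N$ satisfying $(N+1)\mu>K_s\|\Phi\|_{C^{s+1}}$. The solution $U$ does not depend on $N$, and (15) gives $\|W\|_4\le C_Ng$ for the new $W$. Gronwall's lemma now gives $\|U\|_s\le C_s$, with no further restriction on $\vartheta$.

By (9), $v=\mathcal RU$ solves (5) with $Q=\varphi$, and for every $s$,
$$\|v(t)\|_s\le C_s\epsilon^{-1},\qquad\|v(t)\|_{C^s}\le C_s\qquad(0\le t\le T). \tag{16}$$

### Step 4. Pointwise growth

The shift $y\mapsto y+h$ changes $\theta_2$ by $\pm\pi$ and $Z$ by $O(\epsilon)$. By (12) and (15), uniformly on $G$,
$$v(T,x,y)-v(T,x,y+h)=2\vartheta\,\chi(\epsilon z)\operatorname{Re}\big(e^{i(\gamma_0x+\eta_0y)}e_1(kx)\big)+O(\vartheta^2+\vartheta/T).$$

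We have $\chi(\epsilon z)\ge0.9$ for $|z|\le1/(C\epsilon)$. Also $|e_1(kx)|\ge0.9$ on a fixed proportion of each period in $x$. For each such $x$, the cosine of the total phase is at least $0.9$ on a fixed proportion of each period in $y$. So the main term is at least $\vartheta$ on a set of area at least $\epsilon^{-d}/C\ge T^2/C$.

We now fix $\vartheta$ small, independently of $s_0$ and $T$. For large $T$,
$$|v(T,x,y+h)-v(T,x,y)|\ge\tfrac34\vartheta\quad\text{on a set of area at least }T. \tag{17}$$

### Step 5. The solution is negligible to the left of the packet

Given $s_0$, fix $\kappa>0$ with $\kappa(s_0+1)<\mu-\mu_0$, and put $R=e^{\kappa T}$. Call a quantity *negligible* if it is $O(e^{-mT})$ for every $m$, uniformly for $t\in[0,T]$. We claim that
$$\|v(t)\|_{H^5(\{x<-2R\})}\ \text{ is negligible.} \tag{18}$$

By (13) and Duhamel's formula, $\partial_x^{-1}v\in C([0,T];H^\infty)$. This justifies the following identity for smooth weights $\rho(x)$ that are bounded with all derivatives:
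$$\begin{aligned}\frac d{dt}\int\rho v^2={}&\int\rho\varphi'v^2+\int\rho'\,(\partial_x^{-1}v_y)^2-5\int\rho'v_{xx}^2+\int(5\rho'''+3\rho')v_x^2\\&-\int\Big(\rho^{(5)}+\rho'''+\rho'\big(\varphi-c+\tfrac23v\big)\Big)v^2 .\end{aligned}$$
When $\rho'\le0$, the nonlocal term is nonpositive. This is why we place the packet in the right-hand tail of $Q$.

For $j\ge1$ let $G_j=\{x<-(2-1/j)R\}$. Choose a nonincreasing $\rho_j$, equal to $1$ on $G_{j+1}$ and to $0$ outside $G_j$, whose derivatives of orders 1 to 5 are $O_j(1/R)$. Put $K=\|\varphi'\|_{L^\infty}+1$. Since $v$ is bounded by (16),
$$\frac d{dt}\int\rho_jv^2\le(K-1)\int\rho_jv^2+\frac{C_j}R\|v\|^2_{H^2(G_j)}. \tag{19}$$

Let
$$M_j=\epsilon^2\sup_{0\le t\le T}e^{-Kt}\|v(t)\|^2_{L^2(G_j)}.$$
By (16), $M_1\le C$. Interpolating between $L^2(G_j)$ and $H^{2j}(G_j)$, and using (16), gives
$$\epsilon^2\|v(t)\|^2_{H^2(G_j)}\le C_je^{Kt}M_j^{1-1/j}.$$
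The interpolation constant is independent of $R$, because $G_j$ is a translate of a fixed domain. Integrating (19) yields
$$M_{j+1}\le\|v(0)\|^2_{L^2(G_1)}+C_jR^{-1}M_j^{1-1/j}.$$

The first term is negligible by (13). Induction gives $M_j\le C_jR^{-(j-1)/2}$, since $1+\frac{j-1}2(1-\frac1j)\ge\frac j2$. Consequently, for every $j$,
$$\|v(t)\|^2_{L^2(\{x<-2R\})}\le C_j\,\epsilon^{-2}e^{KT}e^{-\kappa(j-1)T/2}.$$
As $K$ does not depend on $j$, this norm is negligible. Interpolation with the $H^{10}$ bound in (16) proves (18).

### Step 6. Replacing $\varphi$ by $Q$

Choose $x_T\in\frac{2\pi}k\mathbb Z\cap[3R,4R]$, and put $Q_T=Q(\cdot+x_T)$. All derivatives of $Q-\varphi$ are bounded, so by interpolation they too decay faster than any power at $+\infty$. Hence $Q_T-\varphi$ is negligible in $C^5(\{x\ge-2R\})$. Together with (16) and (18), this shows that
$$\|(Q_T-\varphi)v\|_5\ \text{ is negligible.}$$

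Fix a real $\chi_0\in C_c^\infty(\{|Z|<2\})$ equal to $1$ for $|Z|\le1$. Let $\tilde v$ solve (5) with background $Q_T$ and initial value
$$\tilde v(0)=\vartheta\,\partial_x\big(\chi_0(z/R)f\big).$$
The difference $w=\tilde v-v$ solves the equation of Lemma 2 on $G$, with
$$V=Q_T+v,\qquad F=\partial_x\big((Q_T-\varphi)v\big).$$
By (13), $\|w(0)\|_4$ is negligible, and by (16), $\|V\|_{C^5}\le C$. As long as $\|w\|_4\le1$, estimate (6) gives
$$\|w(t)\|_4\le e^{CT}\Big(\|w(0)\|_4+T\sup_{[0,T]}\|F\|_4\Big),$$
and the right side is negligible. So $\tilde v$ exists on $[0,T]$, and $\tilde v-v$ is negligible in $L^\infty$.

Set
$$u(t,x,y)=Q(x)+\tilde v(t,x-x_T,y).$$
This function solves (1) on $[0,T]$. By (17), it has property 3 of the Definition with $\vartheta_0=\vartheta/2$. Its initial perturbation $v_0$ lies in $\partial_xC_c^\infty(G)$ and is supported in $\{|z|\le6R\}$. By (13) and the choice of $\kappa$, for large $T$,
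$$\|\langle z\rangle^{s_0}v_0\|_{s_0}\le CR^{s_0+1}e^{-\mu T}\le e^{-\mu_0T}=\delta .$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Take $Q=u_{a,c}$ and $\varphi=\varphi_{a,c}(\cdot+\tau_{a,c})$, or take $Q=\varphi=\varphi_{a,c}$. In both cases the decay hypothesis of Theorem 2 holds.

On the plane, Theorem 3(2) gives $\sigma_G>\varkappa|ac|$ for small $(a,c)$, and Theorem 2 applies.

For the cylinders, fix $\eta_1\in(\frac34\eta_*,\eta_*)$ with $\eta_1\ge2\pi/\ell_1$. For every $\ell\ge\ell_1$, the lattice $\Lambda$ meets $[\eta_1/2,\eta_1]$. Since
$$(\eta_1/2)^2>\tfrac{27}{4096}=F_0\big(1,\tfrac1{16}\big),$$
we have $p_1:=p(\eta_1/2)>\frac1{16}$. Theorem 3 gives, uniformly in $\ell\ge\ell_1$,
$$\sigma_G\ge\big(\tfrac12\sqrt{p_1}-o(1)\big)|ac|,\qquad\sigma(0)\le\big(\tfrac14+o(1)\big)|ac|.$$
Because $\sqrt{p_1}>\frac14$, both $\sigma_G>|ac|/8$ and $2\sigma_G>\sigma(0)$ hold for small $(a,c)$. Theorem 2 completes the proof. ∎

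**Scope.** The size $\vartheta_0$ depends on the wave, the domain and the rate, but not on $\delta$ or $s_0$. The supports of the perturbations grow and move into the tail as $\delta\to0$. For $\ell<16\pi/\sqrt3$, Theorem 3 excludes transverse spectral instability of sufficiently small tails, but I do not claim that $u_{a,c}$ itself is then stable.

## References

* [BKP] Bhavna, A. Kumar, A. K. Pandey, *Transverse spectral instability in generalized Kadomtsev–Petviashvili equation*, Proc. R. Soc. A 478 (2022).
* [Gr] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000).
* [Ha] M. Haragus, *Transverse spectral stability of small periodic traveling waves for the KP equation*, Stud. Appl. Math. 126 (2011).
* [HLS] M. Haragus, E. Lombardi, A. Scheel, *Spectral stability of wave trains in the Kawahara equation*, J. Math. Fluid Mech. 8 (2006).
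* [HTW] M. Haragus, T. Truong, E. Wahlén, *Transverse dynamics of two-dimensional traveling periodic gravity–capillary water waves*, Water Waves 5 (2023).
* [HW] M. Haragus, E. Wahlén, *Transverse instability of periodic and generalized solitary waves for a fifth-order KP model*, J. Differential Equations 262 (2017).
* [JLL] J. Jin, S. Liao, Z. Lin, *Nonlinear modulational instability of dispersive PDE models*, Arch. Ration. Mech. Anal. 231 (2019).
* [JMR] J.-L. Joly, G. Métivier, J. Rauch, *Coherent and focusing multidimensional nonlinear geometric optics*, Ann. Sci. École Norm. Sup. 28 (1995).
* [Ka] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).
* [Lo] E. Lombardi, *Oscillatory Integrals and Phenomena Beyond all Algebraic Orders*, Lecture Notes in Math. 1741 (2000).
* [RT1] F. Rousset, N. Tzvetkov, *Transverse nonlinear instability for two-dimensional dispersive models*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
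* [RT2] F. Rousset, N. Tzvetkov, *Transverse nonlinear instability of solitary waves for some Hamiltonian PDE's*, J. Math. Pures Appl. 90 (2008).
* [RT3] F. Rousset, N. Tzvetkov, *A simple criterion of transverse linear instability for solitary waves*, Math. Res. Lett. 17 (2010).
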